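\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{local}{Local existence}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{Wave breaking in the short-pulse equation\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the wave-breaking theorem of Liu, Pelinovsky and Sakovich for the short-pulse equation, under a weaker hypothesis. Along a characteristic, the angle $\arctan u_x$ has velocity $u$ and bounded acceleration, so Taylor's formula shows when it must reach $\pi/2$. The same angle gives the blow-up of $uu_x$. Only local existence is quoted. An appendix, not needed for the proof, determines the sense in which the limit in the original statement holds.
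\end{abstract}

\section{The known result and what is new}

Consider the short-pulse equation
\begin{equation}\label{sp}
u_{tx}=u+\tfrac16(u^3)_{xx},\qquad u(\cdot,0)=u_0\in H^2(\R)\cap\dot H^{-1}(\R).
\end{equation}
We start from the same local theory as \cite{LPS}. It is due to Sch\"afer and Wayne \cite{SW}; see also \cite{SSK} and \cite[\S\S3--4]{PS}.

\begin{local}
Problem \eqref{sp} has a unique maximal solution
$u\in C([0,T);H^2)\cap C^1([0,T);H^1)$. If $T<\infty$, then $\|u(t)\|_{H^2}$ is unbounded on $[0,T)$.
\end{local}

Put $M(t)=\sup_x u(x,t)u_x(x,t)\ge0$. Let
\[
E_{-1}=\int\Big((\partial_x^{-1}u)^2-\frac{u^4}{12}\Big)dx,\qquad
E_0=\int u^2\,dx,\qquad
E_1=\int\Big(\sqrt{1+u_x^2}-1\Big)dx,
\]
and define $F_0,F_1\ge0$ from the values of these integrals at $t=0$ by
\[
F_1^2=\tfrac12\Big(E_1^2+\sqrt{E_1^4+8E_0E_1}\Big),\qquad
F_0^2=\tfrac12\Big(E_0+E_{-1}+\tfrac1{12}E_0F_1^2\Big).
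\]
Given a point $x_0$, write $a=|u_0(x_0)|$ and $b=|u_0'(x_0)|$. The following is the main theorem of \cite{LPS}. We have merged its two cases by using the positive part $(\cdot)_+$.

\begin{thmA}[Liu, Pelinovsky and Sakovich {\cite[Theorem 3]{LPS}}]
Suppose that $u_0(x_0)u_0'(x_0)>0$ and
\begin{equation}\label{old}
ab^2>F_1+\big(2F_0b^3-\tfrac12F_1^2\big)_+^{1/2}.
\end{equation}
Then $T<\infty$, $u\in C([0,T);H^2\cap\dot H^{-1})$, and
\[
\limsup_{t\uparrow T}M(t)=\infty,\qquad\text{while}\qquad\lim_{t\uparrow T}\|u(t)\|_\infty\le F_1 .
\]
\end{thmA}

In \cite{LPS} the first limit is printed as $\lim_{t\uparrow T}\sup_x uu_x=\infty$. What is argued there (Lemma 2) is that $M$ is unbounded on $[0,T)$, which is the statement above. This reading is forced. We prove in the appendix that the statement with an ordinary limit is true when $u_0$ is twice differentiable, but false for some $u_0\in H^2\cap\dot H^{-1}$ satisfying \eqref{old}.

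The proof in \cite{LPS} is the only proof of Theorem A that I know. Related results are global existence for small data \cite{PS} and a breaking condition in terms of scattering data, obtained by Riemann--Hilbert analysis \cite{BSZ}. We prove the following.

\begin{theorem}\label{main}
Let $u$ be the maximal solution of \eqref{sp}.
\begin{enumerate}
\item[(a)] We have $u\in C([0,T);H^2\cap\dot H^{-1})$, $|u|\le F_1$ and $|\partial_x^{-1}u|\le F_0$.
\item[(b)] Suppose that $u_0(x_0)u_0'(x_0)>0$ and
\begin{equation}\label{new}
a^2\ge2F_0\delta,\qquad\text{where }\delta=\arctan(1/b).
\end{equation}
Then $T\le t_*:=2\delta\big/\big(a+\sqrt{a^2-2F_0\delta}\big)<2/(ab)$.
\item[(c)] If $T<\infty$, then
\[
\int_0^TM(t)\,dt=\infty,\qquad\lim_{t\uparrow T}\|u_x(t)\|_\infty=\infty,\qquad
\lim_{t\uparrow T}\|u(t)\|_\infty\le F_1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Theorem \ref{main} implies Theorem A]
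Squaring \eqref{old} gives $a^2b^4>F_1^2+2F_0b^3-\frac12F_1^2\ge2F_0b^3$. Hence $a^2>2F_0/b\ge2F_0\delta$, and (a), (b), (c) apply.
\end{proof}

\paragraph{What is simpler.}
To obtain $T<\infty$, the proof in \cite{LPS} derives two coupled differential inequalities for $u_x$ and $uu_x$. It studies the associated planar system through a change of variables, a Lyapunov function and an invariant region, and then makes a matrix comparison.\footnote{That comparison cancels the matrix $\left(\begin{smallmatrix}1&0\\tF_0&1\end{smallmatrix}\right)$ from a componentwise inequality. The inverse matrix does not preserve order, so this step would need further justification.}
All of this is replaced by the single inequality \eqref{taylor} below. The $H^2$ energy estimate of \cite{LPS}, which needs approximation by $H^3$ solutions, persistence of regularity and continuous dependence, is replaced by the change of variables \eqref{H2}.

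\paragraph{Credit.}
The arclength and angle variables of Step 1 are the known link between \eqref{sp} and the sine--Gordon equation \cite{SS,Mat}; see \cite{FIKMO} for the geometry. They were used to compare Sobolev norms in \cite{PS} and deliberately avoided in \cite{LPS}. The two sup-norm estimates in Step 2 are those of \cite{LPS}, and we reprove them. The new point is that $F_0$ bounds the acceleration of the angle, and that this alone gives the breaking criterion.

\section{Proof of Theorem \ref{main}}

Put $g=u_t-\frac12u^2u_x\in C([0,T);H^1)$. Equation \eqref{sp} says that $g_x=u$. Thus $g=\partial_x^{-1}u$, and $u\in C([0,T);\dot H^{-1})$.

\paragraph{Step 1. The tangent to the graph turns with angular velocity $u$.}
Parametrize the graph of $u_0$ from left to right by arclength $y$, with abscissa $X(y,0)$ and tangent angle $\theta_0(y)=\arctan u_0'(X(y,0))$. Let $X_t=-\frac12u^2(X,t)$ and $U=u(X,t)$. The functions $u,u_x,u_t$ are continuous, and bounded on compact time intervals. So $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\R$ with $X_y>0$, and
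\[
X_t=-\tfrac12U^2,\qquad U_t=g(X,t).
\]
The right sides are $C^1$ in $y$. Differentiating them and using $g_x=u$ gives
\[
(X_y+iU_y)_t=iU\,(X_y+iU_y).
\]
Hence $X_y+iU_y=e^{i\theta}$, where $\theta=\theta_0+\int_0^tU\,ds$. Since $\cos\theta=X_y>0$, we have
\begin{equation}\label{angle}
|\theta|<\frac\pi2,\qquad u_x(X,t)=\tan\theta,\qquad\theta_t=U,\qquad\theta_{tt}=g(X,t).
\end{equation}

\paragraph{Step 2. Proof of (a).}
The three integrals are conserved. First, $E_0'=\int(g^2+\frac14u^4)_x\,dx=0$. Second, $E_1=\int(1-\cos\theta)\,dy$, so $E_1'=\int UU_y\,dy=0$. Third, the Fourier transform $\hat g=\hat u/(ik)$ satisfies $\hat g_t=\hat g/(ik)+\frac16\widehat{u^3}$ in $L^2(|k|>\eta)$ for every $\eta>0$. The first term does not change $|\hat g|^2$, so letting $\eta\to0$ gives
\[
\Big[\int g^2\,dx\Big]_0^t=\frac13\int_0^t\!\!\int u^3g\,dx\,ds
=\frac13\int_0^t\!\!\int u^3u_t\,dx\,ds=\Big[\frac1{12}\int u^4\,dx\Big]_0^t .
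\]
Thus $E_{-1}$ is constant too.

Let $m=\|u(t)\|_\infty$ and $\rho=\sqrt{1+u_x^2}-1$, so that $u_x^2=\rho(2+\rho)$. By Cauchy--Schwarz,
\[
m^4\le\Big(\int|uu_x|\,dx\Big)^2\le\int\rho\,dx\int u^2(2+\rho)\,dx\le E_1(2E_0+E_1m^2).
\]
Solving this quadratic inequality gives $m\le F_1$. Then
\[
\|g\|_\infty^2\le\int|gu|\,dx\le\frac12\int(u^2+g^2)\,dx
=\frac12\Big(E_0+E_{-1}+\frac1{12}\int u^4\,dx\Big)\le F_0^2 .
\]

\paragraph{Step 3. Proof of (b).}
Replacing $u$ by $-u$ if necessary, assume that $u_0(x_0)=a$ and $u_0'(x_0)=b$. On the characteristic from $x_0$, the angle starts at $\frac\pi2-\delta$ with velocity $a$, and $\theta_{tt}\ge-F_0$. By \eqref{angle} and Taylor's formula,
\begin{equation}\label{taylor}
0<\frac\pi2-\theta\le\delta-at+\frac12F_0t^2\qquad(0\le t<T).
\end{equation}
The right side vanishes at $t=t_*$. Hence $T\le t_*$.

\paragraph{Step 4. Proof of (c).}
Let $T<\infty$. Since $|U_t|\le F_0$ and $|\theta_t|\le F_1$, both $U$ and $\theta$ converge uniformly as $t\uparrow T$. So $\|u(t)\|_\infty$ has a limit, which is at most $F_1$, and $c(t):=\inf_y\cos\theta>0$ also has a limit.

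We have $\|\sin\theta\|_2^2\le2\int(1-\cos\theta)\,dy=2E_1$ and $\theta_0'\in L^2$. So $\theta_y=\theta_0'+\int_0^t\sin\theta\,ds$ is bounded in $L^2$ on $[0,T)$. As $dx=\cos\theta\,dy$ and $u_{xx}=\theta_y/\cos^3\theta$,
\begin{equation}\label{H2}
\int(u^2+u_x^2+u_{xx}^2)\,dx
=E_0+\int\Big(\frac{\sin^2\theta}{\cos\theta}+\frac{\theta_y^2}{\cos^5\theta}\Big)dy\le\frac{C}{c(t)^5}.
\end{equation}
The left side is unbounded, so $c(t)\to0$; that is, $\|u_x(t)\|_\infty\to\infty$. Finally, $(\log\cos\theta)_t=-U\tan\theta\ge-M$, and therefore
\[
\int_0^tM\,ds\ge\log\frac{c(0)}{c(t)}\longrightarrow\infty\qquad(t\uparrow T).
\]
This proves Theorem \ref{main}, and with it Theorem A. \qed

\begin{remark}
On the circle of length one, $u$ and $g$ have mean zero, so each vanishes somewhere. Hence $|u|\le\int\sqrt{1+u_x^2}\,dx$ and $|g|\le E_0^{1/2}$. With these two constants as $F_1$ and $F_0$, and the periodic local theory, the same proof gives the periodic result \cite[Theorem 4]{LPS}.
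\end{remark}

\appendix
\section{Upper limit versus limit}

Nothing above depends on this appendix. It shows when the upper limit in Theorem A can be replaced by an ordinary limit, and that in general it cannot.

\begin{proposition}
If $T<\infty$ and $u_0'$ is everywhere differentiable (for example, if $u_0\in H^s$ with $s>5/2$), then $M(t)\to\infty$ as $t\uparrow T$.
\end{proposition}

\begin{proof}
By Step 4, $U$ and $\theta$ extend to $t=T$ as uniform limits. The identity $U_y=\sin\theta$ persists, $\theta(\cdot,T)$ vanishes at infinity, and $|\theta(\cdot,T)|$ attains the maximum $\pi/2$ at some $y_*$. By symmetry assume that $\theta(y_*,T)=\pi/2$. Then $U(y_*,T)=\theta_t(y_*,T)\ge0$, so $U(y_*+h,T)\ge h+o(h)$ as $h\downarrow0$. The function $\theta(\cdot,T)=\theta_0+\int_0^TU\,ds$ is differentiable and maximal at $y_*$, so $\cos\theta(y_*+h,T)=o(h)$. For each small $h>0$,
\[
\liminf_{t\uparrow T}M(t)\ge\frac{U\sin\theta}{\cos\theta}(y_*+h,T)\in(0,\infty],
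\]
and the right side tends to $\infty$ as $h\downarrow0$.
\end{proof}

\begin{proposition}
There is $u_0\in H^2\cap\dot H^{-1}$ satisfying the hypotheses of Theorem A for which $\liminf_{t\uparrow T}\|uu_x(t)\|_\infty<\infty$.
\end{proposition}

\begin{proof}
We prescribe the angle on one characteristic so that it pauses infinitely often on its way to $\pi/2$. Let $\tau,\varepsilon\in(0,\frac1{10})$. The constants $C$ and $L$ below depend on neither. We first take $\tau$ small, and then $\varepsilon$.

\emph{Data.} Choose a smooth function $\alpha$ on $[0,\tau]$ whose first three derivatives are bounded by $1$, and which is positive on $[0,\tau)$, vanishes to infinite order at $\tau$, and is constant near $0$ and near each point of a sequence $t_n\uparrow\tau$. For instance, let $-\alpha'$ be a sum of small disjoint bumps accumulating at $\tau$. Put
\[
\beta^-(s)=\tfrac\pi2-\alpha(s),\qquad\beta^+(s)=\tfrac\pi2-\alpha(\tau-s).
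\]
For each $\beta=\beta^\pm$, choose a smooth $f=f^\pm$ on $[0,\infty)$ such that:
\begin{itemize}
\item $f(z)=\beta(0)-\varepsilon z$ on $[0,1]$, $f'\le-\varepsilon$ on $[0,2]$, $f(2)=1$, and $|f|\le1$ on $[2,\infty)$;
\item $f(z)$, $h(z):=\int_0^z\sin f$ and $\int_0^zh\cos f$ all vanish for $z\ge L$.
\end{itemize}
To arrange the second condition, view $f$ as the tangent angle of a unit-speed curve from the origin. The two integrals are its height and the signed area under it, and at $z=2$ they are at most $2$ and $4$. Continue the curve down to the axis, and add a negative bump that cancels the area. This can be done with $|f|\le1$ and in bounded length.

Since the sine is globally Lipschitz, Picard iteration gives a smooth solution $w=w^\pm$ on $[0,\infty)\times[0,\tau]$ of
\[
w(z,s)=f(z)+\beta(s)-\beta(0)-\int_0^z\!\!\int_0^s\sin w .
\]
The functions $p=w_s$, $q=w_{ss}$ and $r=w_{sss}+\frac13p^3$ satisfy
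\begin{equation}\label{pqr}
p_z=-\sin w,\qquad q_z=-p\cos w,\qquad r_z=-q\cos w .
\end{equation}
As $\beta'(0)=\beta''(0)=0$, the choice of $f$ gives $w=p=q=0$ for $s=0$, $z\ge L$.

\emph{Bounds for $z\le L$.} Here \eqref{pqr} gives $|p|+|q|+|r|\le C$, so $|w-f|\le C\tau\le\frac12$. For $z\le2$ it follows that $\sin w>0$, and hence that $w_z\le f'\le-\varepsilon$. Thus
\begin{equation}\label{near}
\tfrac12\le w\le\beta(s)-\varepsilon z\quad(0\le z\le2),\qquad|w|\le\tfrac32\quad(2\le z\le L).
\end{equation}

\emph{Bounds for $z\ge L$.} By \eqref{pqr},
\begin{gather*}
(1-\cos w)_s+(\tfrac12p^2)_z=0,\qquad(p^2\cos w)_s+(q^2-\tfrac14p^4)_z=0,\\
\big((q^2-\tfrac1{12}p^4)\cos w\big)_s+\big(r^2+\tfrac1{72}p^6-\tfrac12p^2q^2\big)_z=0 .
\end{gather*}
Integrate over a rectangle $[L,Z]\times[0,\sigma]$. With the $dz$ integrals taken on the side $s=\sigma$ and the $ds$ integrals on the side $z=Z$, we obtain
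\begin{align}
\int(1-\cos w)\,dz+\frac12\int p^2\,ds&\le C\tau,\label{e1}\\
\int p^2\cos w\,dz+\int q^2\,ds&\le C+\frac14\int p^4\,ds,\label{e2}\\
\int\Big(q^2-\frac{p^4}{12}\Big)\cos w\,dz&\le C+\frac12\int p^2q^2\,ds.\label{e3}
\end{align}
By \eqref{e1} and Cauchy--Schwarz, $|w|\le C\tau\le1$ for all $z\ge L$. So $\cos w\ge\frac12$ there, and $\int w^2dz\le C$. On the side $z=Z$ we have $p^2\le\tau\int q^2ds$, so $\int p^4ds\le C\tau^2\int q^2ds$. For small $\tau$, \eqref{e2} therefore gives $\int p^2dz+\int q^2ds\le C$ and $|p|\le C$. Now \eqref{e3} gives $\int q^2dz\le C$.

\emph{The solution.} Define
\[
\theta(y,t)=w^-(-y,t)\quad(y\le0),\qquad\theta(y,t)=w^+(y,\tau-t)\quad(y\ge0).
\]
Both formulas give $\theta(0,t)=\frac\pi2-\alpha(t)$. So $\theta$, $U:=\theta_t$ and $G:=\theta_{tt}$ are continuous, with $U_y=\sin\theta$ and $G_y=U\cos\theta$. We have shown that
\begin{equation}\label{unif}
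\|\theta(t)\|_2+\|U(t)\|_2+\|G(t)\|_2+\|U(t)\|_\infty\le C .
\end{equation}
Also $\theta_y$ is bounded in $L^2$, because $w_z=f'-\int_0^s\sin w$. On compact subintervals of $[0,\tau)$, $\cos\theta$ has a positive lower bound. For $t<\tau$ we may thus define $u$ and $g$ by
\[
X=\int_0^y\cos\theta\,dy'-\frac12\int_0^tU(0,s)^2\,ds,\qquad u(X,t)=U,\qquad g(X,t)=G .
\]
Then $X_t=-\frac12U^2$, so $u_x=\tan\theta$, $g_x=u$ and $u_t=\frac12u^2u_x+g$. On compact subintervals of $[0,\tau)$, the change of variables in \eqref{H2} shows that $u$ is bounded in $H^2$ and $g$ in $H^1$.

Let $\tilde u$ be the maximal solution with datum $u(0)$, and let $T$ be its lifespan. Put $v=u-\tilde u$ and $\kappa=\frac16(u^2+u\tilde u+\tilde u^2)$. Then $v_t=(\kappa v)_x+\partial_x^{-1}v$, so $\frac{d}{dt}\int v^2dx=\int\kappa_xv^2dx$. By Gronwall's inequality, $u=\tilde u$ while both exist. The $H^2$ bound gives $T\ge\tau$. Since $u_x(X(0,t),t)=\cot\alpha(t)\to\infty$ as $t\uparrow\tau$, we have $T=\tau$.

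At $t=t_n$ we have $U(0,t_n)=0$, and so $|U|\le|y|$. By \eqref{near}, $\cos\theta\ge\varepsilon|y|/2$ for $|y|\le2$. Elsewhere $|\theta|\le\frac32$. Hence
\[
\|uu_x(t_n)\|_\infty\le\max\big(2/\varepsilon,\;C\tan\tfrac32\big)\qquad\text{for all }n .
\]

\emph{The hypothesis.} By \eqref{unif}, $F_0,F_1\le C$. At $(y,t)=(1,\tau)$ we have $\theta=\frac\pi2-\varepsilon$ and $U=\int_0^1\sin f^+>\frac12$. So for $t_0<\tau$ close to $\tau$, we have $u(x_0,t_0)>\frac12$ and $u_x(x_0,t_0)>1/(2\varepsilon)$ at $x_0=X(1,t_0)$. For small $\varepsilon$ this implies \eqref{old}. The datum $u_0=u(\cdot,t_0)$ has the required properties.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BSZ} A. Boutet de Monvel, D. Shepelsky and L. Zielinski, \emph{The short pulse equation by a Riemann--Hilbert approach}, Lett. Math. Phys. 107 (2017); arXiv:1608.02249.

\bibitem{FIKMO} B.-F. Feng, J. Inoguchi, K. Kajiwara, K. Maruno and Y. Ohta, \emph{Discrete integrable systems and hodograph transformations arising from motions of discrete plane curves}, J. Phys. A 44 (2011); arXiv:1107.1148.

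\bibitem{LPS} Y. Liu, D. Pelinovsky and A. Sakovich, \emph{Wave breaking in the short-pulse equation}, Dynamics of PDE 6 (2009), 291--310; arXiv:0905.4668. Numbering follows the arXiv version.

\bibitem{Mat} Y. Matsuno, \emph{Multiloop soliton and multibreather solutions of the short pulse model equation}, J. Phys. Soc. Japan 76 (2007), 084003.

\bibitem{PS} D. Pelinovsky and A. Sakovich, \emph{Global well-posedness of the short-pulse and sine--Gordon equations in energy space}, Comm. Partial Differential Equations 35 (2010), 613--629; arXiv:0809.5052. Numbering follows the arXiv version.

\bibitem{SS} A. Sakovich and S. Sakovich, \emph{The short pulse equation is integrable}, J. Phys. Soc. Japan 74 (2005), 239--241.

\bibitem{SW} T. Sch\"afer and C. E. Wayne, \emph{Propagation of ultra-short optical pulses in cubic nonlinear media}, Physica D 196 (2004), 90--105.

\bibitem{SSK} A. Stefanov, Y. Shen and P. G. Kevrekidis, \emph{Well-posedness and small data scattering for the generalized Ostrovsky equation}, J. Differential Equations 249 (2010), 2600--2617.

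\end{thebibliography}

\end{document}
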